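\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\df}[1]{{\bf #1}}
\DeclareMathOperator{\range}{range}

\title[nc polynomials with contractible slices]{Non-commutative polynomials with contractible level slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the dimension-free matrix inequalities $p(A,X)\succ0$, with data $A$ and unknowns $X$, whose feasibility can be decided by linear matrix inequalities (LMIs). If the positivity sets of $p$ are connected, this is possible, with one LMI for each value of a condition number and for all matrix sizes at once, exactly when feasibility of $A\oplus A'$ implies feasibility of $A$. For inequalities of Lyapunov type, under the same condition, one explicit LMI is exact. The condition holds whenever the solution sets are contractible, and hence whenever they can be made convex by any change of variables. If it fails, their Betti numbers grow exponentially with the matrix size.
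\end{abstract}

\maketitle

\section{Introduction}

Theorem \ref{thm:main}, the main result of this article, determines when the question
\[
 \text{given $A$, is the set }\ \fP_p^A=\{X:\ p(A,X)\succ0\}\ \text{ nonempty?}
\]
can be answered by linear matrix inequalities whose form does not depend on the size of $A$. Here $p(a,x)$ is a symmetric matrix of polynomials in freely noncommuting variables, of any degree, and the sets $\fP_p^A$ need not be convex. Under a connectedness assumption, the only obstruction is that an infeasible $A$ may become feasible when a second tuple is placed beside it. This never happens if the nonempty sets $\fP_p^A$ are contractible. Thus, if some change of variables makes these sets convex, then suitable LMIs can be written down directly from $p$, without finding the change of variables.

Two consequences can be stated with little preparation.
\smallskip

\noindent
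(1) Theorem \ref{thm:level} treats polynomials $f$ all of whose nonempty level slices $\{X:f(A,X)\prec M\}$ are contractible. One LMI then decides which slices are nonempty.
\smallskip

\noindent
(2) Theorem \ref{thm:lyap} gives a necessary and sufficient condition for a system of Lyapunov inequalities with arbitrary polynomial terms to be decided by LMIs.
\smallskip

The rest of this introduction supplies the definitions for these two theorems, states them, and compares them with earlier work.

\subsection{Free polynomials and evaluations}
Let $a=(a_1,\dots,a_{\tilde g})$ and $x=(x_1,\dots,x_g)$ be freely noncommuting variables, called \df{parameters} and \df{unknowns}. Each variable is declared either symmetric or nonsymmetric. A \df{letter} is a variable or its transpose. A \df{matrix polynomial} is a finite sum $p=\sum p_w\,w$ of words in the letters with real matrix coefficients. It is \df{symmetric} if $p=\sum p_w^T\,w^T$.

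A \df{tuple of size $n$} assigns a real $n\times n$ matrix to each variable, symmetric if the variable is symmetric. We also use tuples of operators on finite-dimensional real Hilbert spaces. Put $p(Z)=\sum p_w\otimes w(Z)$, and let $\|Z\|$ be the largest operator norm of an entry of $Z$. Direct sums of tuples are taken entrywise. The \df{feasibility set} of a symmetric $p$ is
\[
 \cF_p=\{A:\ p(A,X)\succ0\text{ for some $X$ of the same size as $A$}\}.
\]
We say that $p$ \df{decouples} if $A\oplus A'\in\cF_p$ implies $A\in\cF_p$. In the language of control, $A$ is a plant, and decoupling means that designing jointly for $A$ and an unrelated auxiliary plant $A'$ is of no help.

\subsection{Linear matrix inequalities}
An \df{LMI} is a pair $L=(L_1,L_2)$ of symmetric matrix polynomials in $a$ and finitely many new unknowns $y$, each of degree at most one in $y$. Its feasibility set is
\[
 \cF_L=\{A:\ L_1(A,Y)\succ0\text{ and }L_2(A,Y)\succeq0\text{ for some }Y\}.
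\]
The same $L$ serves for every size $n$. Membership in $\cF_L$ is therefore a semidefinite feasibility problem of size $O(n)$.

\subsection{Contractible level slices lead to LMIs}
For a semialgebraic set $\Omega$, let $\beta(\Omega)$ be the sum of its Betti numbers with coefficients in $\mathbb Z/2$. It equals $0$ if $\Omega$ is empty and $1$ if $\Omega$ is contractible. A family of sets of tuples has \df{exponential topology} if there is an $n_0$ such that, for each $j\ge1$, some member $\Omega$ consists of tuples of size $jn_0$ and has $\beta(\Omega)\ge2^j$.

\begin{theorem}\label{thm:level}
Let $f(a,x)$ be a symmetric $\kappa\times\kappa$ matrix polynomial. Suppose that, for every $n$, every $A$ of size $n$ and every symmetric $\kappa n\times\kappa n$ matrix $M$, the level slice
\[
 \{X:\ f(A,X)\prec M\}
\]
is empty or contractible. More generally, suppose that these slices do not have exponential topology. Then there is an LMI $L$, whose parameters are $A$ and the blocks of $M$, such that the slice is nonempty if and only if $(A,M)\in\cF_L$.
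\end{theorem}

The hypothesis does not bound the degree of $f$. For example, in symmetric variables, the slices of $(a+x^3)^2\oplus x^6$ become convex under the homeomorphism $X\mapsto X^3$.

\begin{theorem}\label{thm:lyap}
Let $a=(b,c)$, where $b$ is a tuple and $c$ is one nonsymmetric variable. Suppose the unknowns $x_1,\dots,x_m$ are symmetric, where $m\le g$. Let $q_1,\dots,q_m$ be symmetric scalar polynomials in $(b,x)$ and let
\[
 p=\bigoplus_{i=1}^m\Big(x_i\oplus\big(q_i(b,x)-c^Tx_i-x_ic\big)\Big).
\]
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $p$ decouples.
\item For each $R\ge1$ there is an LMI $L$ such that $\cF_L\subseteq\cF_p$ and such that $A\in\cF_L$ whenever some $X$ satisfies $\|(A,X)\|\le R$ and $p(A,X)\succeq R^{-1}I$.
\end{enumerate}
If $m=1$, they are also equivalent to
\begin{enumerate}
\item[\rm(iii)] $\cF_p=\cF_L$ for a single LMI $L$.
\end{enumerate}
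If they fail, then the sets $\fP_p^A$ have exponential topology.
\end{theorem}

\subsection{Related results and remarks}
Converting dimension-free matrix inequalities to LMIs, and doing so automatically, is a long-standing aim of free real algebraic geometry \cite{Hel}. Most structural results assume convexity in the given unknowns. Helton and McCullough \cite{HM} proved that a bounded convex free basic semialgebraic domain has an LMI representation, and \cite{HKMV} describes the polynomials that define such domains. Polynomials and rational functions that are convex in $x$ for fixed $a$ are treated in \cite{HHLM,JKMMP}.

The starting point for the present article is the work of Dym, Helton and McCullough \cite{DHM}. They show, under rank, majorization and domination hypotheses, that convexity of the sets $\fP_p^A$ forces $p$ to have degree at most two in $x$. They read this as evidence that dimension-free convexity arises only from LMIs. The polynomials in Theorems \ref{thm:level} and \ref{thm:lyap} are modeled on their two model cases.

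In synthesis problems, however, the sets $\fP_p^A$ are seldom convex. LMIs are reached by eliminating unknowns \cite{GA,IS} or by changing variables \cite{SGC}, with arguments suited to the problem at hand. Such changes of variables also account for the benign landscapes studied in \cite{ZPT}. Free analytic changes of variables are investigated in \cite{AHKM}. For a fixed size, Lee \cite{Lee} shows that an open semialgebraic solution set can be reached from an LMI by semialgebraic operations exactly when it is empty or contractible. That construction may use the solution set itself and has no bound on its cost. Our concern is with formulas that are independent of the size. Examples of sets of structured stabilizing gains with exponentially many components appear in \cite{FL,BMM}.

The proofs draw on four known ideas. These are Smith theory \cite{Bre}, the projection lemma \cite{GA,IS}, the truncated GNS construction behind noncommutative moment relaxations \cite{McC,PNA,HKM}, and the gradual damping of operators across the layers of the GNS space. The last was used by Coudron and Vidick \cite{CV} to produce almost commuting operators. A related device lifts softened homogeneous relations in \cite{LS}. Section \ref{sec:taper} replaces damping by motion along a path, and the path is included among the unknowns. This is what allows arbitrary polynomial inequalities to be treated.

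\subsection{Reader's guide}
Section \ref{sec:general} states Theorem \ref{thm:main}. Sections \ref{sec:level} and \ref{sec:lyap} deduce Theorems \ref{thm:level} and \ref{thm:lyap} from it. The topological argument is in Section \ref{sec:sums}, and moment sequences are reviewed in Section \ref{sec:moments}. Sections \ref{sec:elim} and \ref{sec:taper} give two ways to construct an auxiliary plant. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:proof}. Two appendices contain examples.

\section{The general theorem}\label{sec:general}

Throughout, $p(a,x)$ is a symmetric matrix polynomial. Its \df{positivity sets} are
\[
 \fP_p(n)=\{Z=(A,X)\text{ of size }n:\ p(Z)\succ0\},
\]
and the sets $\fP_p^A$ are its \df{cross sections}.

\subsection{The decoupled hull}
The \df{decoupled hull} of $\cF_p$ is
\[
 \cF_p^\oplus=\{A:\ A\oplus A'\in\cF_p\text{ for some }A'\},
\]
where $A'$ may have size zero. Thus $p$ decouples exactly when $\cF_p^\oplus=\cF_p$. By Lemma \ref{lem:compress} below, an LMI that is feasible on all of $\cF_p$ is feasible on all of $\cF_p^\oplus$. No LMI relaxation can therefore be tighter than the hull.

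\subsection{Condition numbers}
Fix a scalar point $\zeta\in\fP_p(1)$. For $R\ge1$, let $\fP_p[R]$ consist of the tuples $Z$, of any size $n$, that can be joined to $\zeta I_n$ by a path of length at most $R$ on which $p\succeq R^{-1}I$. Length is measured in the norm $\|\cdot\|$. Put
\[
 \cF_p[R]=\{A:\ (A,X)\in\fP_p[R]\text{ for some }X\}.
\]
We regard $R$ as a condition number.

Call $p$ \df{connected} if each $\fP_p(n)$ is nonempty and connected. Open connected sets are polygonally connected, so in this case
\begin{equation}\label{eq:exhaust}
 \cF_p=\bigcup_{R\ge1}\cF_p[R].
\end{equation}
A connected $p$ is \df{solvable by LMIs} if for each $R$ there is an LMI $L$ with $\cF_p[R]\subseteq\cF_L\subseteq\cF_p$. This property does not depend on the choice of $\zeta$.

\subsection{Polynomials of Lyapunov type}
Suppose $a=(b,c_1,\dots,c_m)$, where each $c_i$ is a rectangular array of nonsymmetric variables and all entries of these arrays are distinct. We say that $p$ is of \df{Lyapunov type} if
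\begin{equation}\label{eq:type}
 p=\ell\oplus\bigoplus_{i=1}^m\big(q_i+r_i^Tc_is_i+s_i^Tc_i^Tr_i\big),
\end{equation}
where
\begin{enumerate}[\rm(a)]
\item $\ell=\ell^T$, $q_i=q_i^T$, $r_i$ and $s_i$ are matrix polynomials in $(b,x)$ alone, and $\ell$ has degree at most one;
\item whenever $\ell(Z)\succ0$, the matrices $r_i(Z)$ and $s_i(Z)$ are onto, and the quadratic form of $q_i(Z)$ is positive definite on $\ker r_i(Z)$ and on $\ker s_i(Z)$.
\end{enumerate}

\begin{example}\label{ex:type}
The polynomial of Theorem \ref{thm:lyap} with $m=1$ is of Lyapunov type, with $\ell=r_1=x_1$ and $s_1=-1$. So is the scaled bounded real inequality
\[
 \Delta\oplus\begin{bmatrix}\Delta&(c+f)^T\Delta\\ \Delta(c+f)&\Delta\end{bmatrix}\succ0 .
\]
Here $c$ is the open loop system matrix and $\Delta$ is a diagonal array of symmetric unknowns, namely a Lyapunov matrix and scalings. The matrix polynomial $f(b,x)$ is arbitrary and can describe a static, decentralized or otherwise structured controller. Take $\ell=\Delta$, $r=\begin{bmatrix}0&\Delta\end{bmatrix}$ and $s=\begin{bmatrix}I&0\end{bmatrix}$.
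\end{example}

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
Let $p(a,x)$ be a symmetric matrix polynomial.
\begin{enumerate}[\rm(1)]
\itemsep=3pt
\item\label{it:sandwich} If $\zeta\in\fP_p(1)$, then for each $R\ge1$ there is an LMI $L_R$ such that
\[
 \cF_p[R]\subseteq\cF_{L_R}\subseteq\cF_p^\oplus .
\]
\item\label{it:exact} If $p$ is of Lyapunov type, then there is an LMI $L$ such that $\cF_L=\cF_p^\oplus$.
\item\label{it:iff} A connected $p$ is solvable by LMIs if and only if it decouples. For $p$ of Lyapunov type, $\cF_p$ is the feasibility set of a single LMI if and only if $p$ decouples.
\item\label{it:betti} Either the cross sections of $p$ have exponential topology, or each nonempty cross section has $\beta=1$ and $p$ decouples.
\item\label{it:all} If $\cF_p\neq\emptyset$, and neither the positivity sets nor the cross sections of $p$ have exponential topology, then $p$ is connected and solvable by LMIs.
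\end{enumerate}
\end{theorem}

\begin{remark}
Item \eqref{it:betti} covers the usual forms of hidden convexity. A nonempty cross section is contractible if it is homeomorphic to a convex set. The same holds if it is the image of a convex set under a continuous map with a continuous right inverse, or if it carries a smooth function with compact sublevel sets and a single critical point. These maps and functions may depend on $A$ and $n$ in an arbitrary way. Contractibility is not necessary for decoupling, as $p(a,x)=x^2$ shows.
\end{remark}

\begin{remark}\label{rem:effective}
The LMIs are explicit. The size of $L_R$ is at most exponential in a polynomial of $R$. For $A\in\cF_p[R]$, it has a solution whose norm and margin of positivity are controlled independently of $n$. Hence, for fixed $p$ and $R$ and rational data, the ellipsoid method \cite{GLS} distinguishes $A\in\cF_p[R]$ from $A\notin\cF_p^\oplus$ in polynomial time.
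\end{remark}

\begin{remark}
The theorem concerns feasibility and does not parametrize the cross sections. A solution of $L_R$ or $L$ at an $A$ of size $n$ yields an auxiliary plant $A'$ of size $O(n)$ and a point of $\fP_p^{A\oplus A'}$. The passage from that point to a point of $\fP_p^A$ is not constructive in general.

Appendix \ref{app:sharp} shows that the dependence on $R$ in item \eqref{it:sandwich} cannot be removed, even for connected $p$. We have not determined whether one LMI suffices for every connected $p$ that decouples.
\end{remark}

\section{The proof of Theorem \ref{thm:level}}\label{sec:level}

Let $c$ be a $\kappa\times\kappa$ array of new nonsymmetric parameters and put
\[
 p=1\oplus\big(\tfrac12(c+c^T)-f(a,x)\big).
\]
This polynomial is of Lyapunov type, with $\ell=1$, $q=-f$, $r=I$ and $s=\frac12I$. Its cross section at $(A,C)$ is the level slice of $f$ with $M=\frac12(C+C^T)$. By items \eqref{it:betti} and \eqref{it:iff} of Theorem \ref{thm:main}, $\cF_p=\cF_L$ for some LMI $L$. Substituting $C=M$ completes the proof.\qed

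\section{The proof of Theorem \ref{thm:lyap}}\label{sec:lyap}

Define $\zeta$ by $b=0$, $x_1=\dots=x_m=1$, $x_j=0$ for $j>m$, and $c=-\tau$. Choose $\tau>0$ so large that $p(\zeta)\succeq I$. Given $R\ge1$, let $Q$ bound all the $\|q_i\|$ on tuples of norm at most $R$, and put $\lambda=R(Q+1)/2$.

Suppose $Z=(B,C,X)$ satisfies $\|Z\|\le R$ and $p(Z)\succeq R^{-1}I$. Join $Z$ to $\zeta I$ by three line segments. First move $C$ to $-\lambda I$. Then move $(B,X)$ to its value at $\zeta I$. Finally move $-\lambda I$ to $-\tau I$.

On the second segment $\|(B,X)\|\le R$ and $X_i\succeq R^{-1}I$ for $i\le m$. Hence $q_i+2\lambda X_i\succeq I$, and $p\succeq R^{-1}I$ there. On the other two segments $p$ is affine and is at least $R^{-1}I$ at both ends. The total length is at most $R'=3R+2\lambda+\tau$, so $Z\in\fP_p[R']$. In particular $p$ is connected.

It follows that item \eqref{it:sandwich} of Theorem \ref{thm:main}, applied with $R'$, gives (i)$\Rightarrow$(ii). If (ii) holds, then $\cF_p$ is a union of feasibility sets of LMIs, and (i) follows from Lemma \ref{lem:compress}. The assertion about (iii) follows from Example \ref{ex:type} and item \eqref{it:iff}. The last assertion is item \eqref{it:betti}.\qed

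\section{Direct sums and Betti numbers}\label{sec:sums}

\begin{lemma}\label{lem:compress}
If $L$ is an LMI and $A\oplus A'\in\cF_L$, then $A\in\cF_L$.
\end{lemma}

\begin{proof}
Let $V$ be the inclusion of the first summand. For words $u,v$ in the parameters,
\[
 V^Tu(A\oplus A')\,Y_j\,v(A\oplus A')V=u(A)\,V^TY_jV\,v(A).
\]
The terms that contain $Y_j^T$, or no unknown, behave in the same way. Thus $L_i(A,V^TYV)$ is a compression of $L_i(A\oplus A',Y)$.
\end{proof}

We use the Smith--Floyd theorem in the following form \cite[Chapter III, Theorems 7.9 and 7.10]{Bre}. If a linear involution $\sigma$ of a Euclidean space preserves an open semialgebraic set $\Omega$, then the set $\Omega^\sigma$ of its fixed points in $\Omega$ satisfies
\[
 \beta(\Omega^\sigma)\le\beta(\Omega)\qquad\text{and}\qquad\beta(\Omega^\sigma)\equiv\beta(\Omega)\pmod 2 .
\]

\begin{proposition}\label{prop:smith}
If $\beta(\fP_p^A)\ge2$ for some $A$, then the cross sections of $p$ have exponential topology. Otherwise $p$ decouples.
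\end{proposition}

\begin{proof}
Let $A$ and $A'$ have sizes $n$ and $n'$, and put $J=I_n\oplus(-I_{n'})$. Conjugation by $J$ fixes $A\oplus A'$, so the involution $X\mapsto JXJ$ preserves $\fP_p^{A\oplus A'}$. Its fixed points are the block diagonal tuples in this set, and they form a copy of $\fP_p^A\times\fP_p^{A'}$. By the K\"unneth formula,
\[
 \beta(\fP_p^A)\,\beta(\fP_p^{A'})\le\beta(\fP_p^{A\oplus A'}),
\]
and the two sides have the same parity.

If $\beta(\fP_p^A)\ge2$, then the cross section at the direct sum of $j$ copies of $A$ has $\beta\ge2^j$. Suppose instead that every cross section has $\beta\le1$, and let $A\oplus A'\in\cF_p$. The right side is then $1$, so the left side is odd. Hence $\fP_p^A\ne\emptyset$.
\end{proof}

\section{Moment sequences and their models}\label{sec:moments}

The material in this section is standard; compare \cite{McC,PNA,HKM}. Fix finitely many variables $z$ and positive integers $k$ and $\rho$. A \df{moment sequence} of size $n$ is a family $Y=(Y_w)_{|w|\le2k+2}$ of $\rho n\times\rho n$ matrices, indexed by words in $z$, such that $Y_{w^T}=Y_w^T$. Its independent $n\times n$ blocks will be the unknowns of our LMIs.

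For a matrix polynomial $f=\sum f_ww$ of degree at most $2k+2$, put $Y(f)=\sum f_w\otimes Y_w$. If $f$ is symmetric and $2j+\deg f\le2k+2$, put
\[
 H_j(f)=\big[\,Y(u^Tfv)\,\big]_{|u|,|v|\le j}.
\]

A \df{model} consists of a finite-dimensional Hilbert space $\cK$, a tuple $Z$ on $\cK$ and a linear map $\Gamma:\RR^{\rho n}\to\cK$. Its moments are $Y_w=\Gamma^Tw(Z)\Gamma$. Let $\cK_j$ be the span of the ranges of the maps $w(Z)\Gamma$ with $|w|\le j$. For the moments of a model and $f$ of size $\kappa\times\kappa$,
\begin{equation}\label{eq:local}
 \langle H_j(f)\xi,\xi\rangle=\langle f(Z)\eta,\eta\rangle,
 \qquad \eta=\sum_{|v|\le j}\big(I_\kappa\otimes v(Z)\Gamma\big)\xi_v .
\end{equation}
As $\xi$ varies, $\eta$ runs through $\RR^\kappa\otimes\cK_j$.

\begin{lemma}\label{lem:gns}
If $H_{k+1}(1)\succeq0$, then there is a model with $\cK=\cK_k$ whose moments agree with $Y_w$ for $|w|\le2k+1$.
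\end{lemma}

\begin{proof}
Consider the formal sums $\sum v\otimes h_v$ with $|v|\le k+1$ and $h_v\in\RR^{\rho n}$. Give them the positive semidefinite form
\[
 \langle v\otimes h,u\otimes h'\rangle=\langle Y_{u^Tv}h,h'\rangle
\]
and factor out the null vectors. Let $\cK$ be the span of the classes $[v\otimes h]$ with $|v|\le k$, and let $P$ be the orthogonal projection onto $\cK$.

For a letter $\alpha$ and formal sums $\xi,\eta$ of degree at most $k$, we have $\langle\alpha\xi,\eta\rangle=\langle\xi,\alpha^T\eta\rangle$. Therefore $\alpha(Z)[\xi]=P[\alpha\xi]$ is a well defined operator on $\cK$, and its transpose is $\alpha^T(Z)$. Put $\Gamma h=[1\otimes h]$. By induction, $v(Z)\Gamma h=[v\otimes h]$ for $|v|\le k$. Each word of length at most $2k+1$ has the form $u^Tv$ or $u^T\alpha v$ with $|u|,|v|\le k$, and the conclusion follows.
\end{proof}

\section{Eliminating the auxiliary plant}\label{sec:elim}

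In this section $p$ is of Lyapunov type, as in \eqref{eq:type}. We need the projection lemma \cite{GA,IS}. It says that, for a symmetric matrix $F$ and matrices $G_1,G_2$ of compatible sizes, some $C'$ satisfies
\[
 F+G_1^TC'G_2+G_2^T(C')^TG_1\succ0
\]
if and only if $F$ is positive definite on $\ker G_1$ and on $\ker G_2$. Below, $V$ also stands for $I\otimes V$ with an identity of the appropriate size.

\begin{proposition}\label{prop:elim}
A tuple $A=(B,C_1,\dots,C_m)$ of size $n$ belongs to $\cF_p^\oplus$ if and only if there are a finite-dimensional Hilbert space $\cK$, a tuple $Z=(\widehat B,\widehat X)$ on $\cK$, a map $V:\RR^n\to\cK$ and linear maps $U_i,U_i',W_i,W_i'$ with the following properties. First,
\begin{gather}
 \ell(Z)\succ0,\label{eq:ell}\\
 V^TV=I,\qquad \widehat B_jV=VB_j,\qquad \widehat B_j^TV=VB_j^T\quad\text{for all }j.\label{eq:V}
\end{gather}
Second, for each $i$, with the index suppressed and $q,r,s$ evaluated at $Z$,
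\begin{gather}
 \begin{aligned}
 rU&=V,&\qquad qU+s^TVC^T&=r^TU',\\
 sW&=V,& qW+r^TVC&=s^TW',
 \end{aligned}\label{eq:UW}\\[3pt]
 \begin{aligned}
 U^TqU+CV^TsU+U^Ts^TVC^T&\succ0,\\
 W^TqW+C^TV^TrW+W^Tr^TVC&\succ0 .
 \end{aligned}\label{eq:strict}
\end{gather}
\end{proposition}

\begin{proof}
Condition \eqref{eq:V} says that $\widehat B=B\oplus B'$ for some $B'$, with $V$ the inclusion of the first summand. Let $V_\perp$ be the inclusion of the second. Fix $Z$ and $V$ satisfying \eqref{eq:ell} and \eqref{eq:V}. Each $c_i$ occurs in only one block of $p$. So it suffices to show, for one block, that it is positive definite at $c=C\oplus C'$ for some $C'$ exactly when \eqref{eq:UW} and \eqref{eq:strict} can be satisfied.

The value of the block is $F+G_1^TC'G_2+G_2^T(C')^TG_1$, where
\[
 F=q+r^TVCV^Ts+s^TVC^TV^Tr,\qquad G_1=V_\perp^Tr,\qquad G_2=V_\perp^Ts,
\]
and $C'$ is an arbitrary matrix of the appropriate size. By the projection lemma we must examine $F$ on $\ker G_1$ and on $\ker G_2$.

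The quadratic forms of $F$ and $q$ agree on $\ker r$, so $F$ is positive definite there. Since $r$ is onto, there is a $U$ with $rU=V$. After subtracting its $F$-orthogonal projection onto $\ker r$, we may assume
\begin{equation}\label{eq:orth}
 \range(FU)\subseteq(\ker r)^\perp=\range r^T .
\end{equation}
For any $U$ with $rU=V$,
\[
 FU=qU+s^TVC^T+r^TVCV^TsU .
\]
Hence \eqref{eq:orth} is equivalent to the existence of $U'$ as in \eqref{eq:UW}, and $U^TFU$ is the first matrix in \eqref{eq:strict}.

Whenever $rU=V$ and \eqref{eq:orth} holds, $U$ is injective and $\ker G_1$ is the $F$-orthogonal direct sum of $\ker r$ and $\range U$. Thus $F$ is positive definite on $\ker G_1$ if and only if $U^TFU\succ0$. Interchanging $(r,C)$ with $(s,C^T)$ gives the corresponding statement for $\ker G_2$.
\end{proof}

The maps $U_i,U_i',W_i,W_i'$ are arrays of maps $\RR^n\to\cK$, and the shapes of these arrays depend only on $p$.

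\section{Tapering along a path}\label{sec:taper}

Moment conditions give positivity of $p(Z)$ only on the lower layers of a model. The next proposition converts this partial positivity into positivity on the whole space.

Let $E_0,\dots,E_k$ be mutually orthogonal projections on $\cK$ with sum $I$, and put $E_i=0$ for all other integers $i$. We write $E_i$ for $I\otimes E_i$ as well. An operator $T$ is \df{tridiagonal} if $E_iTE_{i'}=0$ for $|i-i'|>1$. The norm of a single block diagonal is the largest norm of its blocks, so for such $T$
\begin{equation}\label{eq:three}
 \|T\|\le3\max_{i,i'}\|E_iTE_{i'}\| .
\end{equation}

\begin{proposition}\label{prop:taper}
Let $p$ have degree at most $d$, and let $\omega\ge d\ge1$ be integers. Suppose that
\begin{equation}\label{eq:Lambda}
 \|p(Z)\|\le\Lambda\qquad\text{and}\qquad\|p(Z)-p(Z')\|\le\Lambda\|Z-Z'\|
\end{equation}
for all tuples $Z,Z'$ of equal size and norm at most $3\varrho$. Let $Z^0,Z^1,\dots$ be tuples of tridiagonal operators on $\cK$ such that, for every $j\ge0$,
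\begin{enumerate}[\rm(i)]
\item $\|Z^j\|\le\varrho$ and $\|Z^j-Z^{j+1}\|\le\delta$;
\item the compression of $p(Z^j)$ to the range of $E_0+\dots+E_{j+\omega}$ is at least $\varepsilon I$.
\end{enumerate}
Then there is a tuple $\widetilde Z$ on $\cK$ with $\|\widetilde Z\|\le3\varrho$ such that $\alpha(\widetilde Z)E_0=\alpha(Z^0)E_0$ for every letter $\alpha$, and
\[
 p(\widetilde Z)\succeq\Big(\varepsilon-3\Lambda(\omega+d)\delta-\frac{\Lambda d(d+1)}{\omega}\Big)I .
\]
\end{proposition}

\begin{proof}
Define, entry by entry,
\[
 \widetilde Z=\sum_{i,i'=0}^kE_i\,Z^{\min(i,i')}E_{i'} .
\]
This operation commutes with transposition, so symmetric entries remain symmetric. The entries of $\widetilde Z$ are tridiagonal, their zeroth block rows and columns are those of $Z^0$, and $\|\widetilde Z\|\le3\varrho$ by \eqref{eq:three}.

For an integer $t$, let
\[
 P_t=\sum_{i=t}^{t+\omega-1}E_i,\qquad Q_t=\sum_{i=t-d}^{t+\omega-1+d}E_i,\qquad j=\max(t,0).
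\]
A product of at most $d$ tridiagonal operators, applied to a vector in the range of $P_t$, never leaves the range of $Q_t$. Hence
\[
 P_t\,p(Z)\,P_t=P_t\,p(Q_tZQ_t)\,P_t
\]
for every tridiagonal tuple $Z$. Each nonnegative index occurring in $Q_t$ is within $\omega+d$ of $j$. By (i) and \eqref{eq:three},
\[
 \|Q_t\widetilde ZQ_t-Q_tZ^jQ_t\|\le3(\omega+d)\delta .
\]
Now \eqref{eq:Lambda} and (ii) give
\begin{equation}\label{eq:window}
 P_t\,p(\widetilde Z)\,P_t\succeq\big(\varepsilon-3\Lambda(\omega+d)\delta\big)P_t .
\end{equation}

Put $T=p(\widetilde Z)$ and $T_l=\sum_iE_{i+l}TE_i$. Then $T=\sum_{|l|\le d}T_l$ and $\|T_l\|\le\Lambda$. Two indices at distance $|l|\le d$ lie together in exactly $\omega-|l|$ of the intervals $[t,t+\omega-1]$. Therefore
\[
 \frac1\omega\sum_tP_t=I\qquad\text{and}\qquad
 T-\frac1\omega\sum_tP_tTP_t=\sum_{|l|\le d}\frac{|l|}{\omega}\,T_l .
\]
The last sum has norm at most $\Lambda d(d+1)/\omega$. Summing \eqref{eq:window} over $t$ completes the proof.
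\end{proof}

\section{Proof of the main result, Theorem \ref{thm:main}}\label{sec:proof}

Steps 1--3 prove item \eqref{it:sandwich}. Translation of the variables by scalars respects direct sums and carries LMIs to LMIs, so we assume $\zeta=0$. We also assume $p(0)\succeq R^{-1}I$. Otherwise $\cF_p[R]$ is empty and the LMI $-1\succ0$ will do.
\medskip

\noindent
{\bf 1.} {\it Construction of $L_R$.}
\medskip

Let $d\ge1$ bound the degree of $p$. Choose $\Lambda\ge1$ so that \eqref{eq:Lambda} holds for tuples of all sizes and of norm at most $11R$. One may take $\Lambda=O(R^d)$. Put
\begin{gather*}
 \omega=\lceil8R\Lambda d(d+1)\rceil,\qquad
 \delta=\frac1{8R\Lambda\,(3(\omega+d)+2)},\\
 N=\lceil2R/\delta\rceil,\qquad k=N+\omega+d .
\end{gather*}
Note that $N\delta\le3R$.

Introduce $N$ copies $z^j=(a^j,x^j)$, $0\le j<N$, of the variables $z=(a,x)$, and set $z^j=0$ for $j\ge N$. For a letter $\alpha$ in $z$, let $\alpha^j$ be its $j$-th copy. The unknown of $L_R$ is a moment sequence $Y$ in $z^0,\dots,z^{N-1}$ with $\rho=1$ and $Y(1)=I$. The inequalities are
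\begin{gather}
 H_{k+1}(1)\succ0,\label{eq:L1}\\
 H_k\left(\begin{bmatrix}\delta&\alpha^j-\alpha^{j+1}\\(\alpha^j-\alpha^{j+1})^T&\delta\end{bmatrix}\right)\succ0,\label{eq:L2}\\
 H_{k-d}\Big(p(z^j)-\frac1{2R}I\Big)\succ0,\label{eq:L3}
\end{gather}
for $0\le j<N$ and all letters $\alpha$, together with
\begin{equation}\label{eq:L4}
 Y\big((\alpha^0)^T\alpha^0\big)-Y(\alpha^0)^T\alpha(A)-\alpha(A)^TY(\alpha^0)+\alpha(A)^T\alpha(A)\prec\delta^2I
\end{equation}
for each letter $\alpha$ in $a$. They are affine in $Y$, polynomial in $A$ and independent of $n$.
\medskip

\noindent
{\bf 2.} {\it $\cF_p[R]\subseteq\cF_{L_R}$.}
\medskip

Let $(A,X)\in\fP_p[R]$ have size $n$. Cut its path into $N$ arcs of equal length. This gives tuples $Z^0=(A,X),Z^1,\dots,Z^N=0$ with $\|Z^j-Z^{j+1}\|\le\delta/2$ and $p(Z^j)\succeq R^{-1}I$. Let $Y'_w=w(Z^0,\dots,Z^{N-1})$. By \eqref{eq:local}, $Y'$ makes the matrices in \eqref{eq:L1}--\eqref{eq:L3} positive semidefinite. It makes the left side of \eqref{eq:L4} zero.

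To obtain strict inequalities we mix $Y'$ with the moments of one fixed model. Take the Hilbert space whose orthonormal basis consists of the words of length at most $k+1$ in $z^0,\dots,z^{N-1}$. For a letter $\gamma$, let $S_\gamma$ be left multiplication by $\gamma$, set equal to zero on the longest words. Define $Z^\circ$ by $\gamma(Z^\circ)=\lambda(S_\gamma+S_{\gamma^T}^T)$ with $\lambda>0$, and let $e$ be the empty word.

The vector $w(Z^\circ)e$ is $\lambda^{|w|}w$ plus a combination of shorter words. These vectors are therefore linearly independent for $|w|\le k+1$. For small $\lambda$, the polynomials appearing in \eqref{eq:L2} and \eqref{eq:L3} are positive definite at $Z^\circ$. By \eqref{eq:local}, the scalars $\mu_w=\langle w(Z^\circ)e,e\rangle$ satisfy \eqref{eq:L1}--\eqref{eq:L3}. Hence so does
\[
 Y_w=(1-\theta)Y_w'+\theta\mu_wI_n,\qquad0<\theta<1 .
\]
Since $\|A\|\le R$, the left side of \eqref{eq:L4} is $O(\theta)$, uniformly in $A$ and $n$. A small fixed $\theta$ thus gives a solution. Its norm and margin are controlled independently of $n$, as claimed in Remark \ref{rem:effective}.
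\medskip

\noindent
{\bf 3.} {\it $\cF_{L_R}\subseteq\cF_p^\oplus$.}
\medskip

Suppose $(A,Y)$ satisfies \eqref{eq:L1}--\eqref{eq:L4}. Lemma \ref{lem:gns} gives tuples $Z^0,\dots,Z^{N-1}$ on $\cK=\cK_k$ and a map $V=\Gamma$, which is an isometry because $Y(1)=I$. Put $Z^j=0$ for $j\ge N$.

Conditions \eqref{eq:L2}--\eqref{eq:L4} involve only words of length at most $2k+1$, so they hold for the moments of this model. By \eqref{eq:local}, condition \eqref{eq:L2} gives $\|Z^j-Z^{j+1}\|\le\delta$, and hence $\|Z^j\|\le3R$. Condition \eqref{eq:L3} shows, for $j<N$, that the compression of $p(Z^j)$ to vectors with entries in $\cK_{N+\omega}$ is at least $(2R)^{-1}I$. For $j\ge N$ this bound holds on the whole space. Condition \eqref{eq:L4} gives
\begin{equation}\label{eq:near}
 \|\alpha(Z^0)V-V\alpha(A)\|\le\delta\qquad\text{for each letter $\alpha$ in $a$.}
\end{equation}

Let $E_i$ be the projection onto $\cK_i\ominus\cK_{i-1}$, where $\cK_{-1}=0$. In particular $E_0=VV^T$. Each entry of $Z^j$, and its transpose, maps $\cK_i$ into $\cK_{i+1}$. These entries are therefore tridiagonal. Apply Proposition \ref{prop:taper} with $\varrho=3R$ and $\varepsilon=(2R)^{-1}$ to obtain $\widetilde Z=(\widetilde A,\widetilde X)$. The estimate \eqref{eq:near} remains valid with $\widetilde Z$ in place of $Z^0$.

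Let $\Pi=I-VV^T$ and
\[
 \widehat A_i=VA_iV^T+\Pi\widetilde A_i\Pi .
\]
Then $\widehat A$ is orthogonally equivalent to $A\oplus A'$ for some $A'$. Moreover,
\[
 \widetilde A_i-\widehat A_i=(\widetilde A_iV-VA_i)V^T+V(\widetilde A_i^TV-VA_i^T)^T\Pi
\]
has norm at most $2\delta$. Thus $\|(\widehat A,\widetilde X)\|\le11R$, and
\[
 p(\widehat A,\widetilde X)\succeq\Big(\frac1{2R}-\Lambda\big(3(\omega+d)+2\big)\delta-\frac{\Lambda d(d+1)}\omega\Big)I\succeq\frac1{4R}I .
\]
Hence $A\in\cF_p^\oplus$.
\medskip

\noindent
{\bf 4.} {\it If $p$ is of Lyapunov type, then $\cF_p^\oplus$ is the feasibility set of an LMI.}
\medskip

Let $k\ge1$ bound the degrees of all the $q_i,r_i,s_i$. Given data as in Proposition \ref{prop:elim}, list $V$ and all entries of the arrays $U_i,U_i',W_i,W_i'$ in a row $\Gamma:\RR^{\rho n}\to\cK$. The number $\rho$ depends only on $p$. Conversely, each such $\Gamma$ determines these arrays. So the data of the proposition are the same thing as a model in the variables $(b,x)$.

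Call an expression \df{admissible} if it has the form
\[
 D=\sum_t f_t(Z)\,(I\otimes\Gamma)\,g_t(A),
\]
where $f_t$ and $g_t$ are fixed matrix polynomials and $\deg f_t\le k$. Each of $V,U_i,U_i',W_i,W_i'$ is admissible, with $f_t=I$ and $g_t$ a constant matrix of zeros and ones. If $D$ and $D'$ are admissible and $Y$ is the moment sequence of the model, then
\begin{equation}\label{eq:DD}
 D^TD'=\sum_{t,t'}g_t(A)^T\,Y(f_t^Tf'_{t'})\,g'_{t'}(A).
\end{equation}
The right side is linear in $Y$ and polynomial in $A$.

Apart from $V^TV=I$, each equation in \eqref{eq:V} and \eqref{eq:UW} has the form $D=0$ with $D$ admissible. We write it as $-D^TD\succeq0$. We write $V^TV=I$ as two nonstrict inequalities. The matrices in \eqref{eq:strict} are sums of products $D^TD'$. By \eqref{eq:DD}, conditions \eqref{eq:V}--\eqref{eq:strict} thus become linear matrix inequalities in the moments of length at most $2k$.

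Let $L$ consist of these inequalities together with
\begin{equation}\label{eq:range}
 H_{k+1}(1)\succeq0,\qquad
 \begin{bmatrix}H_k(\ell)&H_k(I)\\H_k(I)&Y^*\end{bmatrix}\succeq0 .
\end{equation}
Here $I$ is the identity of the same size as $\ell$, and $Y^*$ is a further symmetric array of unknowns.

If $A\in\cF_p^\oplus$, take the moments of the model supplied by Proposition \ref{prop:elim}. For some $\varepsilon>0$ we have $\ell(Z)\succeq\varepsilon I$, and so $H_k(\ell)\succeq\varepsilon H_k(I)\succeq0$. Then \eqref{eq:range} holds with $Y^*=\varepsilon^{-1}H_k(I)$, and $A\in\cF_L$.

Conversely, given a solution of $L$ at $A$, take the model of Lemma \ref{lem:gns}. It has the prescribed moments up to length $2k+1$, so it satisfies \eqref{eq:V}--\eqref{eq:strict}. By \eqref{eq:range}, $H_k(\ell)\succeq0$, and $\langle H_k(\ell)\xi,\xi\rangle=0$ forces $H_k(I)\xi=0$. Since $\cK=\cK_k$, equation \eqref{eq:local} shows that $\ell(Z)\succ0$. Proposition \ref{prop:elim} now gives $A\in\cF_p^\oplus$. This proves item \eqref{it:exact}.
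\medskip

\noindent
{\bf 5.} {\it The remaining items.}
\medskip

If $p$ decouples, then $\cF_p^\oplus=\cF_p$, and items \eqref{it:sandwich} and \eqref{it:exact} provide the LMIs required in item \eqref{it:iff}. Conversely, in either case of item \eqref{it:iff}, the existence of the LMIs makes $\cF_p$ a union of sets $\cF_L$; see \eqref{eq:exhaust}. Then $p$ decouples by Lemma \ref{lem:compress}. Item \eqref{it:betti} is Proposition \ref{prop:smith}.

For item \eqref{it:all}, first apply the proof of Proposition \ref{prop:smith} with all variables regarded as unknowns. It shows that $\beta(\fP_p(n))\le1$ for every $n$, and that $\fP_p(1)$ is nonempty as soon as some $\fP_p(n)$ is. Taking direct sums, we see that every $\fP_p(n)$ is nonempty. Hence $p$ is connected. Items \eqref{it:betti} and \eqref{it:iff} complete the proof.\qed

\begin{remark}
The two halves of the proof are independent. The topological hypothesis is used one size at a time, and only to obtain a block diagonal solution. All uniformity in $n$ comes from the construction of the auxiliary plant, which uses no property of the cross sections. This is why no regularity is needed in the way a convexifying change of variables depends on $A$ or $n$.
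\end{remark}

\appendix

\section{Static output feedback}

Let $c,b_1,b_2$ and $x_2$ be nonsymmetric, let $x_1$ be symmetric, and put
\[
 p=x_1\oplus\big(-(c+b_1x_2b_2)^Tx_1-x_1(c+b_1x_2b_2)\big).
\]
This is an instance of Theorem \ref{thm:lyap} with $m=1$. The set $\cF_p$ consists of the plants $(C,B_1,B_2)$ for which $C+B_1KB_2$ is Hurwitz for some gain $K$. Rectangular input and output matrices are included by padding with zeros.

The hull $\cF_p^\oplus$ is the set of stabilizable and detectable plants. Indeed, these two properties hold on $\cF_p$ and pass to direct summands. Conversely, such a plant has a stabilizing observer-based controller of order $n$, and this controller is a static gain for the direct sum of the plant with $(0,I_n,I_n)$. So the tightest LMI relaxation of static output feedback is dynamic output feedback, with the auxiliary plant serving as the memory of the controller.

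The double integrator $C=e_1e_2^T$, $B_1=e_2e_1^T$, $B_2=e_1e_1^T$ is controllable and observable, but $C+B_1KB_2$ always has trace zero. Thus $p$ does not decouple. By Theorem \ref{thm:lyap}, no dimension-free LMI decides static output feedback stabilizability, and the cross sections have exponential topology.

The same is true of the sets of stabilizing gains. The projection $(X_1,K)\mapsto K$ has convex fibers and a continuous section, given by a Lyapunov equation, so it is a homotopy equivalence.

For state feedback, where $b_2$ is replaced by $1$, the substitution $(X_1,K)\mapsto(X_1^{-1},KX_1^{-1})$ makes each cross section convex. In that case $p$ decouples and the LMI of Step 4 is exact.

\section{A decoupled hull that requires infinitely many LMIs}\label{app:sharp}

Let $a,t$ be symmetric parameters, $h$ a symmetric unknown and $x$ a nonsymmetric unknown. Put
\begin{multline*}
 p=(1-x^Tx)\oplus(1-h^2)\oplus(2t-x^Ttx)\\
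 \oplus(x^Tax-a+t)\oplus(x^Thx-h-a+t).
\end{multline*}
This polynomial is connected. Starting from a solution $(A,T,X,H)$, first increase $T$ to $T+\lambda I$ with $\lambda$ large. Then move linearly to $(0,\lambda I,0,0)$. The points of this last form with $\lambda>0$ make up a ray in the positivity set.

For a scalar $0<a<1$, let $\tau(a)$ be the infimum of the scalars $t>0$ with $(a,t)\in\cF_p^\oplus$. We claim that
\begin{equation}\label{eq:flat}
 0<\tau(a)\le3\,(2/3)^{1/a}.
\end{equation}

Suppose $p(A,T,X,H)\succ0$ and $v$ is a unit vector with $Av=av$ and $Tv=tv$. Let $a_j,t_j,h_j$ be the values of the quadratic forms of $A,T,H$ at $X^jv$. The five blocks of $p$ give $|h_j|\le1$, $t_j\le2^jt$, $a_j\ge a-(2^j-1)t$ and
\[
 h_{j+1}-h_j\ge a_j-t_j\ge a-2^{j+1}t .
\]
Summing over $j<J=\lceil3/a\rceil$ gives $2\ge3-2^{J+1}t$. This proves the first inequality in \eqref{eq:flat}.

For the second, let $J=\lceil1/a\rceil-1$ and $t>2(2/3)^J$. On $\RR^{J+1}$, with basis $e_0,\dots,e_J$, put
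\[
 A=aI,\qquad Te_j=(3/2)^jt\,e_j,\qquad He_j=ja\,e_j .
\]
Let $X$ be the shift with $Xe_j=e_{j+1}$ for $j<J$ and $Xe_J=0$. The last four blocks of $p$ are diagonal and positive definite. After $X$ is multiplied by a scalar slightly less than $1$, all five are positive definite. Hence $(a,t)\in\cF_p^\oplus$, and \eqref{eq:flat} follows.

A positive semialgebraic function on $(0,1)$ cannot tend to zero faster than every power of $a$. So the scalar points of $\cF_p^\oplus$ do not form a semialgebraic set. By the Tarski--Seidenberg theorem, $\cF_p^\oplus$ is not a finite union of feasibility sets of LMIs.

\end{document}
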